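\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ftwo}{f^{(2)}}
\newcommand{\vtwo}{v^{(2)}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Fresh}{\mathrm{Fresh}}
\newcommand{\Late}{\mathrm{Late}}
\newcommand{\Total}{\mathrm{Total}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\em Proof:}}{\hfill$\blacksquare$\medskip}

\title{Near-Optimal Prior-Free Auctions\\ for Arbitrary Price Benchmarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant factor, the optimal competitive ratio of prior-free digital goods auctions for every benchmark defined by a class of price vectors. This ratio is the largest gap, over independent priors, between the expected benchmark and the optimal revenue. Thus, whatever fraction of the benchmark a seller can guarantee when she knows an independent prior, a single auction guarantees on every bid vector, up to a constant. The result extends to multi-unit and matroid environments. It yields tight bounds for partially ordered bidders and for bidders ranked by an unknown linear function of their attributes.
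\end{abstract}

\section{Introduction}

Prior-free auction design asks for one truthful auction whose revenue is comparable to a benchmark on every bid vector. The benchmark expresses what the seller could have earned with better information about the market. A benchmark that is too modest gives a weak guarantee, and one that is too ambitious cannot be approximated. A basic problem is to tell which benchmarks can be approximated, and how well.

Goldberg et al.~\cite{G+06} began this study with digital goods and the benchmark $\mathcal F^{(2)}$, the best revenue of a common price that does not exceed the second-highest bid. They gave constant-competitive auctions. They also proved a lower bound of about $2.42$ by a Bayesian argument: draw the bids independently from the equal-revenue distribution, and compare the expected benchmark with the revenue of the best auction for that prior. Chen, Gravin and Lu~\cite{CGL14} showed that this bound is exact for $\mathcal F^{(2)}$.

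Hartline and Roughgarden~\cite{HR08} gave a general recipe for benchmarks. One fixes a class of priors, collects their optimal auctions, and takes the best of these auctions on each input. For digital goods and independent valuations an optimal auction posts one price to each bidder~\cite{M81}. Every benchmark produced by the recipe is therefore the best revenue of a price vector from some class $\PP$, and $\PP$ records what is publicly known about the differences among the bidders. The same benchmarks arise in attribute auctions, studied by Blum and Hartline~\cite{BH05}, Aggarwal and Hartline~\cite{AH06}, and Balcan et al.~\cite{BBHM08}. The guarantees in those works have an additive loss that grows with the largest valuation.

Leonardi and Roughgarden~\cite{LR12} observed that asymmetric bidders can be handled only when enough qualitative information about them is public. They studied the case of a known total order, where $\PP$ consists of the monotone price vectors, and obtained the ratio $O(\log^* n)$ for $n$ bidders. Koutsoupias, Leonardi and Roughgarden~\cite{KLR12} and Bhattacharya, Kulkarni and Xu~\cite{BKX12} improved this to a constant. These results leave open the general question of what information is enough: \emph{for which classes $\PP$ is there a constant-competitive auction?}

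The closest general result is that of Chen, Gravin and Lu~\cite{CGL14}, who characterize the optimal ratio of every monotone benchmark exactly. Their condition has one inequality for each upward-closed set of bid vectors, and it amounts to testing the benchmark against the equal-revenue prior conditioned on that set. These priors are correlated, and the characterization does not say whether independent priors alone reveal the right order of magnitude.\footnote{Hartline, Johnsen and Li~\cite{HJL20} relate prior-free and prior-independent design in a different way. They fix a class of priors and optimize over benchmarks, whereas our benchmark is given.}

\subsection{Our Results}

We answer the question for every class $\PP$. Let $\lambda(\PP)$ be the largest ratio, over independent priors, of the expected benchmark to the optimal revenue. No auction is better than $\lambda(\PP)$-competitive. We prove that some auction is $O(\lambda(\PP))$-competitive, with a constant that depends neither on $\PP$ nor on $n$ (Theorem~\ref{thm:main}). Independent equal-revenue priors, with a separate scale for each bidder, are thus the only obstruction. This is special to benchmarks that add up payments. For general monotone benchmarks, independent priors can underestimate the ratio by a factor of $\Omega(\log n/\log\log n)$ (Proposition~\ref{prop:gap}).

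The theorem reduces the existence of a competitive auction to estimating an expectation over independent variables. We use it to show that the ratio is $O(\log 2d)$ whenever the sets of bidders priced above a threshold form a family of VC dimension $d$. A total order is the case $d=1$. The optimal ratio is $\Theta(\log 2w)$ for a partial order of width $w$. It is $\Theta(\log(m+1))$ when prices are an unknown monotone function of an unknown linear score of $m$ attributes. We also extend the characterization to multi-unit and matroid environments. Our auctions come from a minimax argument. We do not claim that they run in polynomial time, and we do not optimize constants.

The proof has parallels with the \emph{primal intervals} of~\cite{KLR12}. That analysis never reasons directly about the data-dependent optimal prices. It fixes a family of witnesses in advance, generated recursively across the price levels and sparse enough for a single union bound, and it charges the unwitnessed revenue to higher price levels at geometrically decreasing rates. We also use a fixed family of witnesses, and a charging across levels in a similar spirit. For a general class, witnesses are supplied by the theorem of Park and Pham~\cite{PP24} on selector processes, but only if the scale of every bidder is known. Our main step finds the scales. It splits an arbitrary correlated prior, one price level at a time, into cells on which the union bound is valid, and a charging argument pays for the scales of the cells out of the optimal revenue. The greedy step within a level is borrowed from density-restoring partitions~\cite{GPW17} and from the study of spread families~\cite{ALWZ21}.

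\section{Preliminaries}

There is a set $N$ of $n\ge2$ bidders with private valuations $v_i\ge0$. Until Section~\ref{sec:multi} the supply is unlimited. A truthful auction offers each bidder $i$ a possibly random price that depends only on $v_{-i}$, and the bidder buys if $v_i$ is at least this price~\cite{G+06}. We write $\vtwo$ for the second-highest valuation, $v\wedge a$ for the vector with entries $\min(v_i,a)$, and $|t|$ for $\sum_i t_i$. Vectors are compared coordinatewise, and a scalar in such a comparison stands for a constant vector.

A \emph{price class} is an arbitrary set $\PP\subseteq[0,\infty)^n$ that contains a nonzero vector. It defines the functions
\[
f(v)=\sup_{p\in\PP}\ \sum_{i\,:\,v_i\ge p_i}p_i
\qquad\text{and}\qquad
\ftwo(v)=f(v\wedge\vtwo).
\]
Both are nondecreasing in $v$. The \emph{benchmark} of $\PP$ is $\ftwo$. Constant price vectors give $\mathcal F^{(2)}$, and monotone price vectors give the benchmark of~\cite{LR12}. Treating the highest bidder separately shows that
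\begin{equation}\label{eq:cap}
f(v\wedge a)\le\ftwo(v)+a\qquad\text{for every }a\ge0 .
\end{equation}
An auction is \emph{$\alpha$-competitive} if its expected revenue is at least $\ftwo(v)/\alpha$ for every $v$. Let $\rho(\PP)$ be the infimum of the attainable ratios $\alpha$.

Let $X_1,\dots,X_n$ be independent \emph{equal-revenue} variables, so that $\Pr[X_i\ge x]=1/x$ for $x\ge1$. For a vector of scales $t\ge0$, write $tX=(t_1X_1,\dots,t_nX_n)$ and define
\begin{equation}\label{eq:lambda}
\lambda(\PP)=\sup_{t\ge0,\ t\ne0}\ \frac{\E[\ftwo(tX)]}{|t|}.
\end{equation}
On the prior $tX$ no price earns more than $t_i$ from bidder $i$ in expectation. Hence $\rho(\PP)\ge\lambda(\PP)$, which is the argument of~\cite{G+06}. Other independent priors give nothing more. If such a prior has monopoly revenues $t_i=\sup_x x\Pr[v_i\ge x]<\infty$, then its optimal revenue is $|t|$ and it is stochastically dominated by $tX$.

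We always have $\lambda(\PP)\ge1/2$. To see this, take $p\in\PP$ with $p_i>0$, and give the scale $p_i$ to bidder $i$ and to one other bidder. Section~\ref{sec:vc} shows that $\lambda(\PP)\le48+\ln n$.

We use the following theorem, which was conjectured by Talagrand~\cite{T10}.

\begin{theorem}[Park and Pham~\cite{PP24}]\label{thm:pp}
There is an absolute constant $C\ge1$ with the following property. Let $\Omega$ be a finite set, let $\mathcal W$ be a family of nonnegative vectors indexed by $\Omega$, and put $g(Z)=\sup_{w\in\mathcal W}\sum_{e\in Z}w_e$. Let $\Omega_\gamma$ contain each element independently with probability $\gamma\in(0,1)$, and suppose that $0<\E[g(\Omega_\gamma)]<\infty$. Then there is a family $\mathcal G$ of subsets of $\Omega$ such that
\[
\sum_{J\in\mathcal G}\gamma^{|J|}\le\frac12
\]
and every $Z\subseteq\Omega$ with $g(Z)\ge C\cdot\E[g(\Omega_\gamma)]$ contains a member of $\mathcal G$.
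\end{theorem}

\section{Capped minimax pricing}

In this section we fix a price class $\PP$ and write $\lambda=\lambda(\PP)$. Our auction is built from a family of auctions $\mathcal A_h$, one for each $h>0$. The auction $\mathcal A_h$ is meant for valuations in $[0,h]$. It earns an $\Omega(1/\lambda)$ fraction of $f$, apart from an additive loss of $2h$, and we obtain it in Lemma~\ref{lem:bounded} as an optimal strategy in a finite game. For each bidder we estimate $h$ from the other bids, and we recover the additive loss by running a second-price auction with constant probability. Figure~\ref{fig:alg} gives the details.

\begin{figure}[h]
\hrule\medskip
\textbf{Input}: A valuation profile $v$.
\begin{enumerate}
\item With probability $8/9$, offer each bidder the highest of the other valuations and stop.
\item For each bidder $i$, let $h_i$ be the smallest power of $2$ that is at least the second-highest entry of $v_{-i}$. Skip $i$ if $v_{-i}$ has fewer than two positive entries.
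\item Offer bidder $i$ the price that $\mathcal A_{h_i}$ offers her when the other valuations are $v_{-i}\wedge h_i$.
\end{enumerate}
\caption{\textsf{The auction {\sc Capped Minimax Pricing (CMP)}.}\label{fig:alg}}
\medskip\hrule
\end{figure}

No bidder affects her own price, so {\sc CMP} is truthful. The following is our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ such that, for every price class $\PP$, the {\sc CMP} auction is $c_0\lambda(\PP)$-competitive. Consequently
\[
\lambda(\PP)\le\rho(\PP)\le c_0\,\lambda(\PP).
\]
\end{theorem}

We first describe the plan of the proof. By the minimax theorem it is enough to earn the required revenue from each correlated prior. We partition such a prior into cells. Each cell has a \emph{corner} $t$, and within the cell any set of bidders reaches given values no more often than under the independent prior $16tX$. Theorem~\ref{thm:pp} then bounds the expected benchmark in the cell by $O(\lambda|t|+h)$.

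The difficulty is to keep the corners small, since $|t|$ has to be comparable to the revenue on average. For the same bids of the others, a bidder may belong to cells with many different corners, and an auction can offer her only one price. We therefore build the cells from the lowest price level upward. This lets us compare most of the cost of the corners with the revenue of a single price, and charge the rest to higher levels.

\begin{definition}[Running assumption]\label{def:run}
Let $h=2^L\ge n$. The \emph{levels} are $1,2,4,\dots,h$, and $G$ is the set of profiles all of whose entries are levels. Until Section~\ref{sec:minimax}, the profile $u$ is drawn from a distribution $\mu$ on $G$ with full support.
\end{definition}

A \emph{grid auction} offers each bidder $i$ a level that depends only on $u_{-i}$. For a level $a$, put
\[
r_i(a,u_{-i})=a\cdot\mu\{u'\in G: u'_{-i}=u_{-i},\ u'_i\ge a\}.
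\]
The best expected revenue of a grid auction is
\[
\Rev(\mu)=\sum_i\sum_{u_{-i}}\max_a\, r_i(a,u_{-i}).
\]

\subsection{Primal cells}

For $x\in G$ let $[x]=\{u\in G:u\ge x\}$. For $0\le j\le L$ and $t,x\in G$ with $t\le x\le2^j$, define
\begin{equation}\label{eq:W}
W_j(t,x)=\prod_{i\,:\,x_i>t_i}4\,e^{1-x_i/2^j}\cdot\frac{t_i}{x_i}.
\end{equation}
This is the probability that $tX\ge x$, multiplied by a slack factor between $4$ and $4e$ for each coordinate in which $x$ exceeds $t$. The slack given to a fixed level increases with $j$. The charging argument rests on this increase.

\begin{definition}[Primal cells]
The only cell of stage $0$ is $G$, with corner $(1,\dots,1)$. For $1\le j\le L$, each cell $P$ of stage $j-1$, with corner $t$, is split as follows. Set $P'=P$, and repeat while $P'$ is nonempty:
\begin{enumerate}
\item Choose $x\in G$ with $t\le x\le2^j$ that maximizes $\mu(P'\cap[x])/W_j(t,x)$.
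\item Declare $Q=P'\cap[x]$ to be a cell of stage $j$ with corner $x$. We call $P$ its \emph{parent} and the current set $P'$ its \emph{source}.
\item Remove $Q$ from $P'$.
\end{enumerate}
\end{definition}

Every cell lies above its corner, so the candidate $x=t$ achieves the ratio $\mu(P')>0$. Therefore
\begin{equation}\label{eq:large}
\mu(Q)\ge\mu(P')\,W_j(t,x).
\end{equation}
In particular $Q$ is nonempty, the process ends, and the cells of each stage partition $G$.

\begin{lemma}\label{lem:cells}
Let $Q$ be a cell of stage $j$ with corner $x$.
\begin{enumerate}
\item There is a downward-closed set $D\subseteq G$ with $Q=[x]\cap D$. If $j\ge1$, we can choose $D$ so that the source of $Q$ is $[t]\cap D$, where $t$ is the corner of the parent.
\item Whether $u\in Q$ depends only on $u\wedge2^j$.
\item $Q$ is \emph{balanced}: $\mu(Q\cap[y])\le\mu(Q)\,W_j(x,y)$ for all $y\in G$ with $x\le y\le2^j$.
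\end{enumerate}
\end{lemma}

\begin{proof}
All three statements are trivial for $j=0$. The source of a cell of stage $j\ge1$ is obtained from its parent by removing sets $[x']$ with $x'\le2^j$. These sets are upward closed, and membership in them depends only on $u\wedge2^j$. The first two statements follow by induction.

For the third, $y$ was a candidate when $x$ was chosen, and $P'\cap[y]=Q\cap[y]$. Hence
\[
\mu(Q\cap[y])\le\mu(Q)\,\frac{W_j(t,y)}{W_j(t,x)}.
\]
We compare this quotient with $W_j(x,y)$ coordinate by coordinate. If $y_i=x_i$, both factors are $1$. If $y_i>x_i=t_i$, the factors are equal. If $y_i>x_i>t_i$, the factor of the quotient is that of $W_j(x,y)$ divided by $4e^{1-x_i/2^j}\ge1$.
\end{proof}

\subsection{Charging the raises}

Let $Q$ be a cell of stage $j\ge1$ with corner $x$, and let $t$ be the corner of its parent. We say that $Q$ \emph{raises} bidder $i$ if $x_i>t_i$. The \emph{cost} of this raise is $x_i\,\mu(Q)$. The raise is \emph{fresh} if $x_i=2^j$, and \emph{late} if $x_i\le2^{j-1}$. Let $\Fresh$ and $\Late$ be the total costs of the two kinds of raises over all stages, and let $\Total$ be their sum.

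We first charge the late raises to the fresh ones.

\begin{lemma}\label{lem:late}
$\Late\le(\ln2)\cdot\Fresh+2h$.
\end{lemma}

\begin{proof}
Let $Q$ be a cell of stage $j\ge1$ with corner $x$ and source $P'$, and let its parent $P$ have corner $t$. Put $y=x\wedge2^{j-1}$. Then $t\le y\le2^{j-1}$ and $Q\subseteq P\cap[y]$. By~\eqref{eq:large} and the balance of $P$,
\[
\mu(P')\,W_j(t,x)\le\mu(Q)\le\mu(P)\,W_{j-1}(t,y).
\]
Consider the factors of $W_j(t,x)/W_{j-1}(t,y)$. A bidder who is not raised contributes $1$. A late raise contributes exactly $e^{x_i/2^j}$. A fresh raise contributes $1/2$ if $t_i<2^{j-1}$, and $2$ if $t_i=2^{j-1}$. Taking logarithms and multiplying by $2^j$ gives
\begin{equation}\label{eq:late}
\sum_{i\text{ late}}x_i\ \le\ (\ln2)\sum_{i\text{ fresh}}x_i\ +\ 2^j\ln\frac{\mu(P)}{\mu(P')}.
\end{equation}

Let $Q_1,Q_2,\dots$ be the children of $P$ in order of creation, and let $P'_1,P'_2,\dots$ be their sources. Since $\mu(P'_k)=\sum_{k'\ge k}\mu(Q_{k'})$, we have
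\[
\sum_k\mu(Q_k)\ln\frac{\mu(P)}{\mu(P'_k)}\ \le\ \int_0^{\mu(P)}\ln\frac{\mu(P)}{s}\,ds\ =\ \mu(P).
\]
Multiply~\eqref{eq:late} by $\mu(Q)$ and sum over all cells. The last terms add up to at most $2^j$ in stage $j$, and $\sum_{j\le L}2^j\le2h$.
\end{proof}

The fresh raises are paid for by the revenue.

\begin{lemma}\label{lem:fresh}
$\Fresh\le\Rev(\mu)+\Total/4$.
\end{lemma}

\begin{proof}
Fix a bidder $i$, and let $\Fresh_i$ and $\Total_i$ count only the raises of $i$. For a cell $Q$, define
\[
Q^*=\{u_{-i}:(h,u_{-i})\in Q\},
\]
where $(h,u_{-i})$ is the profile in which $i$ has valuation $h$. For fixed $u_{-i}$, this profile lies in one cell of each stage. Let $1=a_0<a_1<\dots<a_m$ be the distinct values taken by the $i$th coordinates of the corners of these cells. The sequence depends only on $u_{-i}$. The cells $Q$ that raise $i$ and have $u_{-i}\in Q^*$ correspond one to one to its steps from $a_{k-1}$ to $a_k$.

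Suppose that a cell $Q$ of stage $j$ makes a fresh raise of $i$. By Lemma~\ref{lem:cells}(2), $Q$ consists of the profiles with $u_i\ge2^j$ and $u_{-i}\in Q^*$. The cost of the raise is therefore $\sum_{u_{-i}\in Q^*}r_i(2^j,u_{-i})$. Summing over the fresh raises,
\begin{equation}\label{eq:fresh1}
\Fresh_i\le\sum_{u_{-i}}\ \sum_{k=1}^{m}r_i(a_k,u_{-i}).
\end{equation}

Now let $Q$ be any cell that raises $i$. Let $x$ be its corner, $P'$ its source, and $t$ the corner of its parent. Let $x'$ be $x$ with its $i$th coordinate reset to $t_i$. Since $x'$ was a candidate when $x$ was chosen, and the slack in~\eqref{eq:W} is at least $4$,
\[
x_i\,\mu(Q)\ge4\,t_i\,\mu(P'\cap[x']).
\]
The set $P'\cap[x']$ contains every $u$ with $u_i\ge t_i$ and $u_{-i}\in Q^*$. Indeed, such a profile satisfies $u\ge x'\ge t$. It also lies below $(h,u_{-i})\in Q$, so it belongs to the downward-closed set $D$ of Lemma~\ref{lem:cells}(1). The cost of the raise is therefore at least $4\sum_{u_{-i}\in Q^*}r_i(t_i,u_{-i})$. Summing over all raises of $i$,
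\begin{equation}\label{eq:fresh2}
\Total_i\ge4\sum_{u_{-i}}\ \sum_{k=0}^{m-1}r_i(a_k,u_{-i}).
\end{equation}

Comparing~\eqref{eq:fresh1} with~\eqref{eq:fresh2}, we get
\[
\Fresh_i\le\frac{\Total_i}{4}+\sum_{u_{-i}}r_i(a_m,u_{-i}).
\]
The last sum is the expected revenue from offering bidder $i$ the price $a_m$, which is a function of $u_{-i}$. Summing over $i$ proves the lemma.
\end{proof}

Together, the two lemmas give the decomposition that we need. It does not involve the class $\PP$.

\begin{lemma}[Decomposition]\label{lem:decomp}
There is a partition of $G$ into cells $Q$, with corners $t^Q\in G$ and $Q\subseteq[t^Q]$, such that
\begin{equation}\label{eq:cost}
\sum_Q\mu(Q)\,|t^Q|\le3\,\Rev(\mu)+5h,
\end{equation}
and such that, for every cell $Q$, every $J\subseteq N$ and all levels $y_i\ge t^Q_i$ $(i\in J)$,
\begin{equation}\label{eq:spread}
\mu\bigl(u_i\ge y_i\text{ for all }i\in J\ \big|\ Q\bigr)\le\prod_{i\in J}\frac{16\,t^Q_i}{y_i}.
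\end{equation}
\end{lemma}

\begin{proof}
Take the cells of stage $L$. They are balanced and $4e<16$, which gives~\eqref{eq:spread}. Since $\ln2<0.7$, Lemmas~\ref{lem:late} and~\ref{lem:fresh} give
\[
\Total\le1.7\,\Fresh+2h\le0.425\,\Total+1.7\,\Rev(\mu)+2h.
\]
Hence $\Total\le3\,\Rev(\mu)+4h$. Each coordinate of a final corner either equals $1$ or was set by a raise in that cell or in one of its ancestors. The left side of~\eqref{eq:cost} is therefore at most $n+\Total$, and $n\le h$.
\end{proof}

\subsection{Main argument}

We now bound the benchmark within one cell. The witnesses used below depend only on the class and on the corner of the cell, and one union bound covers all of them. We bound $f(2u)$ rather than $f(u)$ because valuations will be rounded down to levels.

\begin{lemma}\label{lem:cell}
If $Q$ is a cell of Lemma~\ref{lem:decomp} with corner $t$, then
\[
\E[f(2u)\mid Q]\le2C\,(64\lambda|t|+2h)+4h.
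\]
\end{lemma}

\begin{proof}
Let $\gamma=1/(2h)$. For each bidder $i$ and each level $y\ge t_i$, create $16t_i/(\gamma y)$ \emph{tokens} of type $(i,y)$. This number is an integer. Let $\Omega$ be the set of all tokens. For $Z\subseteq\Omega$, let $z_i(Z)$ be the highest level of a token of bidder $i$ in $Z$, or $0$ if there is none. Define $g(Z)=f(2z(Z))$.

This function has the form required in Theorem~\ref{thm:pp}. A vector $w\in\mathcal W$ is specified by choosing $p\in\PP$ and at most one token for each bidder, where a chosen token of type $(i,y)$ must satisfy $p_i\le2y$. That token gets weight $p_i$, and unchosen tokens get weight $0$. All weights are at most $2h$. If $g$ is identically zero there is nothing to prove, so we may assume that $\E[g(\Omega_\gamma)]>0$.

The variables $z_i(\Omega_\gamma)$ are independent and at most $h$. For every $s>0$,
\[
\Pr[z_i(\Omega_\gamma)\ge s]\le\sum_{\text{levels }y\ge s}\frac{16t_i}{y}\le\frac{32t_i}{s}.
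\]
Thus $2z(\Omega_\gamma)$ is stochastically dominated by $(64tX)\wedge2h$. By~\eqref{eq:cap} and~\eqref{eq:lambda},
\[
\E[g(\Omega_\gamma)]\le64\lambda|t|+2h.
\]
Put $\theta=C(64\lambda|t|+2h)$, and let $\mathcal G$ be the family given by Theorem~\ref{thm:pp}. Every set $Z$ with $g(Z)\ge\theta$ contains a member of $\mathcal G$.

Draw $u$ from $\mu$ conditioned on $Q$. Form a set $S$ by picking, independently for each bidder $i$, a uniformly random token of type $(i,u_i)$. Then $g(S)=f(2u)$. Moreover,
\begin{equation}\label{eq:token}
\Pr[J\subseteq S]\le\gamma^{|J|}\qquad\text{for every }J\subseteq\Omega .
\end{equation}
The probability is zero if $J$ has two tokens of the same bidder. Otherwise we obtain~\eqref{eq:token} by dividing~\eqref{eq:spread} by the numbers of tokens of the types in $J$.

Suppose that $g(S)>k(\theta+2h)$ for an integer $k\ge1$, and take $w\in\mathcal W$ that gives $S$ more than this weight. Since no token weighs more than $2h$, we can greedily cut from $S$ a total of $k$ disjoint subsets, each with weight in $[\theta,\theta+2h]$. So $S$ contains $k$ pairwise disjoint members of $\mathcal G$. By~\eqref{eq:token} and a union bound over the $k$-tuples of disjoint members,
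\[
\Pr[g(S)>k(\theta+2h)]\le\Bigl(\sum_{J\in\mathcal G}\gamma^{|J|}\Bigr)^k\le2^{-k}.
\]
It follows that $\E[g(S)]\le(\theta+2h)\sum_{k\ge0}2^{-k}=2\theta+4h$.
\end{proof}

\subsection{From priors to bid vectors}\label{sec:minimax}

We can now remove the prior and the grid. Let $\Lambda=640\,C(\lambda+1)$.

\begin{lemma}\label{lem:bounded}
For every $h>0$ there is a truthful auction $\mathcal A_h$ that offers only prices at most $h$, and whose expected revenue on every $v\in[0,h]^n$ is at least $f(v)/\Lambda-2h$.
\end{lemma}

\begin{proof}
Multiplying all prices and valuations by a common factor does not change $\lambda$. We may therefore assume that $h=2^L\ge n$. Averaging Lemma~\ref{lem:cell} over the cells and using~\eqref{eq:cost}, we get
\[
\E_\mu[f(2u)]\le2C\bigl(64\lambda(3\,\Rev(\mu)+5h)+2h\bigr)+4h\le\Lambda\,(\Rev(\mu)+h)
\]
for every $\mu$ with full support. Both ends of this inequality are continuous in $\mu$, so it holds for every distribution on $G$.

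Consider the finite zero-sum game in which the seller picks a grid auction, the adversary picks $u\in G$, and the seller receives her revenue on $u$ minus $f(2u)/\Lambda$. Against each mixed strategy of the adversary, the seller can secure $-h$. By the minimax theorem, some distribution over grid auctions has expected revenue at least $f(2u)/\Lambda-h$ on every $u\in G$.

Given $v\in[0,h]^n$, let $u_i$ be the highest level that is at most $v_i$, or $1$ if $v_i<1$. The auction $\mathcal A_h$ offers the prices that this random grid auction offers on $u$. We have $v\le2u$, and so $f(v)\le f(2u)$. A bidder with $v_i\ge1$ accepts the same levels under $v$ as under $u$. Each of the other bidders pays at most $1$ under $u$, so we lose at most $n\le h$ on them.
\end{proof}

\subsection{Capping}

It remains to remove the public upper bound and the additive loss. Fix a profile $v$. If $\vtwo=0$ the benchmark is zero. Otherwise, let $h$ be the smallest power of $2$ that is at least $\vtwo$, so that $h<2\vtwo$.

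The first step of {\sc CMP} earns at least $\vtwo$. In the other steps, every bidder $i$ except the two highest has $h_i=h$. She receives the same offer as in $\mathcal A_h$ on the profile $v\wedge h$, and she responds in the same way. The two highest bidders pay at most $2h$ in total in $\mathcal A_h$. By Lemma~\ref{lem:bounded}, the second and third steps earn at least
\[
\frac{f(v\wedge h)}{\Lambda}-4h\ \ge\ \frac{\ftwo(v)}{\Lambda}-8\vtwo
\]
in expectation. The expected revenue of {\sc CMP} is therefore at least
\[
\frac89\,\vtwo+\frac19\Bigl(\frac{\ftwo(v)}{\Lambda}-8\vtwo\Bigr)=\frac{\ftwo(v)}{9\Lambda}.
\]
Since $\lambda\ge1/2$, we have $9\Lambda\le17280\,C\lambda$. This proves Theorem~\ref{thm:main}.

\section{Classes of Bounded Dimension}\label{sec:vc}

In this section we apply Theorem~\ref{thm:main} to classes that express qualitative information about the bidders. The \emph{threshold sets} of $\PP$ are the sets $\{i:p_i\ge x\}$ with $p\in\PP$ and $x>0$. For monotone prices they are prefixes of the ordering. We bound the ratio by the VC dimension of this family, with no restriction on the number of different prices in a vector.

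\begin{theorem}\label{thm:vc}
If the threshold sets of $\PP$ have VC dimension at most $d$, where $d\ge1$, then $\lambda(\PP)\le48+\ln d$. Hence there is an $O(\log2d)$-competitive auction.
\end{theorem}

\begin{proof}
Fix $t$, and put $v=tX$, $T=|t|$ and $\theta=T/d$. We consider the sales at prices at least $\theta$ and below $\theta$ separately.

Let $M(x)$ be the number of bidders with $v_i\ge x$. Then $\E[M(x)]\le T/x$ and $\E[M(x)(M(x)-1)]\le(T/x)^2$. The number of entries of $v\wedge\vtwo$ that are at least $x$ is bounded by both $M(x)$ and $M(x)(M(x)-1)$. The sales at prices at least $\theta$ earn no more than the sum of the entries of $v\wedge\vtwo$ that are at least $\theta$. The expectation of this sum is at most
\[
\theta\cdot\frac T\theta+\int_\theta^T\frac Tx\,dx+\int_T^\infty\frac{T^2}{x^2}\,dx=(2+\ln d)\,T.
\]

For $\ell\ge1$, let $a_\ell=\theta2^{-\ell}$ and $H_\ell=\{i:v_i\ge a_\ell\}$. Define
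\[
\Delta_\ell=\max_Y\bigl(|Y\cap H_\ell|-3\,\E|Y\cap H_\ell|\bigr),
\]
where $Y$ ranges over the differences of two threshold sets. A symmetrization argument gives $\E[\Delta_\ell]\le4d(\ell+3)$ (Lemma~\ref{lem:sym}). For any $p\in\PP$, the sets $Y_\ell=\{i:a_\ell\le p_i<2a_\ell\}$ are such differences, and they are pairwise disjoint. The sales of $p$ at prices below $\theta$ earn at most
\[
\sum_\ell2a_\ell\,|Y_\ell\cap H_\ell|\ \le\ \sum_\ell\Bigl(6\sum_{i\in Y_\ell}t_i+2a_\ell\Delta_\ell\Bigr)\ \le\ 6T+\sum_\ell2a_\ell\Delta_\ell .
\]
The right side does not depend on $p$, and its expectation is at most $6T+8T\sum_{\ell\ge1}(\ell+3)2^{-\ell}=46T$.
\end{proof}

The bound is tight for the following two generalizations of ordered bidders.

\begin{corollary}
\begin{enumerate}
\item Let $\PP$ consist of the price vectors that are monotone in a partial order of width $w$. Then $\rho(\PP)=\Theta(\log2w)$.
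\item Let the bidders have public attributes $\xi_1,\dots,\xi_n$ that affinely span $\mathbb R^m$, where $m\ge1$. Let $\PP$ consist of the vectors $p_i=\psi(\langle\beta,\xi_i\rangle)$, over all $\beta\in\mathbb R^m$ and all nondecreasing $\psi\ge0$. Then $\rho(\PP)=\Theta(\log(m+1))$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case the threshold sets are upward closed, and they can shatter only antichains. In the second case they are cut out by half-spaces. The VC dimension is thus at most $d=w$ or $d=m+1$, respectively, and Theorem~\ref{thm:vc} gives the upper bounds.

For the lower bounds we may assume that $d\ge2$. Take a set of $d$ bidders that is an antichain or has affinely independent attributes, respectively. Every positive vector on this set extends to a member of $\PP$. Give these bidders scale $1$ and the others scale $0$. The benchmark is then $|v\wedge\vtwo|$. For $k\ge2$, the $k$th highest of $d$ equal-revenue variables has expectation $d/(k-1)$. Hence $\lambda(\PP)\ge1+\sum_{k=2}^d1/(k-1)\ge1+\ln d$.
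\end{proof}

The first upper bound can also be obtained by running the auction of~\cite{KLR12} on the chains of a chain decomposition. In the second case the order of the bidders is itself unknown, and the ratio is still independent of $n$.

\section{Multi-Unit Auctions}\label{sec:multi}

We finally allow limited supply. Let $\II$ be the family of independent sets of a matroid on $N$ in which every singleton is independent, and require the winners to form a set in $\II$. An auction with $k$ units is the case where $\II$ consists of the sets of size at most $k$. The benchmark now chooses a price vector $p\in\PP$ and a set $I\in\II$, and collects $p_i$ from each $i\in I$ with $\min(v_i,\vtwo)\ge p_i$. Let $\rho(\PP,\II)$ be the optimal competitive ratio. Let $\lambda(\PP,\II)$ be the supremum in~\eqref{eq:lambda}, restricted to scale vectors whose support is in $\II$.

We reduce to unlimited supply by selecting a feasible set first, as in~\cite{G+06,KLR12}. We pay for the excluded bidders with a second auction, as in~\cite{CGL15}. The bound on VCG revenue used below is standard; see~\cite{HR09}.

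\begin{theorem}
For every price class and every such matroid,
\[
\lambda(\PP,\II)\le\rho(\PP,\II)\le c_0\,\lambda(\PP,\II)+2 .
\]
\end{theorem}

\begin{proof}
If the support of $t$ is in $\II$, the benchmark on $tX$ equals $\ftwo(tX)$, and no truthful auction earns more than $|t|$ in expectation. This gives the lower bound.

For the upper bound, let $B$ be the maximum-weight basis found by the greedy algorithm, with ties broken by index. Each bidder has a threshold for being in $B$, and $B$ does not change when one of its members raises her bid. Consider three truthful and feasible auctions.
\begin{enumerate}
\item The second-price auction for one winner. It earns $\vtwo$.
\item The VCG auction, which serves $B$ at the thresholds.
\item Run {\sc CMP} on the bidders in $B$, for the restriction of $\PP$ to $B$. Each buyer pays the larger of her {\sc CMP} price and her threshold.
\end{enumerate}
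The third auction is truthful because $B$, and hence the {\sc CMP} price of a bidder, is the same for all bids with which she is in $B$. Let $\ftwo_B$ be the benchmark of the restricted class on the valuations in $B$. By Theorem~\ref{thm:main}, the third auction earns at least $\ftwo_B/(c_0\lambda(\PP,\II))$. If $|B|=1$ or the restricted class has no nonzero vector, we set $\ftwo_B=0$ and this auction sells nothing.

Fix $p\in\PP$ and $I\in\II$. By~\eqref{eq:cap}, the benchmark collects at most $\ftwo_B+\vtwo$ from $I\cap B$. From $I\setminus B$ it collects at most $\sum_{i\in I\setminus B}v_i$. Extend $I$ to a basis $B'$. By Brualdi's exchange theorem~\cite{B69}, there is a bijection $\varphi:B'\setminus B\to B\setminus B'$ such that $B-\varphi(i)+i$ is a basis for each $i$. The threshold of $\varphi(i)$ is then at least $v_i$. So the VCG auction earns at least $\sum_{i\in I\setminus B}v_i$. Running the three auctions with probabilities proportional to $1$, $1$ and $c_0\lambda(\PP,\II)$ gives the stated ratio.
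\end{proof}

\appendix

\section{Missing Proofs}

The first proof is a symmetrization with an offset, in the style of~\cite{LRS15}.

\begin{lemma}\label{lem:sym}
In the proof of Theorem~\ref{thm:vc}, $\E[\Delta_\ell]\le4d(\ell+3)$.
\end{lemma}

\begin{proof}
Let $H=H_\ell$, let $H'$ be an independent copy of $H$, and put $Z_Y=|Y\cap H|-3|Y\cap H'|$. By Jensen's inequality, $\E[\Delta_\ell]\le\E[\max_YZ_Y]$.

Condition on $H\cap H'$ and $H\cup H'$. A member of $Y$ that lies in both sets contributes $-2$ to $Z_Y$. The members that lie in exactly one set contribute $+1$ or $-3$, independently and with equal probabilities. Since $(e^{1/2}+e^{-3/2})/2<1$, we have $\E[e^{Z_Y/2}]\le1$ for every $Y$. The conditional expectation of $\max_YZ_Y$ is therefore at most $2\ln K$, where $K$ is the number of different sets $Y\cap(H\cup H')$.

Let $M=|H\cup H'|$. By Sauer's lemma, the threshold sets have at most $(e(1+M/d))^d$ traces on $H\cup H'$, and $K$ is at most the square of this number. Also $\E[M]\le2T/a_\ell=2^{\ell+1}d$. By concavity of the logarithm,
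\[
\E[\Delta_\ell]\le4d\bigl(1+\ln(1+2^{\ell+1})\bigr)\le4d(\ell+3),
\]
as required.
\end{proof}

The second proof shows that Theorem~\ref{thm:main} does not extend to all the monotone benchmarks of~\cite{CGL14}.

\begin{proposition}\label{prop:gap}
For all large $L$ and $n=4^L$, there is a monotone benchmark $F$ such that $\E[F(tX)]\le16|t|$ for every $t\ge0$, while no truthful auction has a competitive ratio below $L/(4\ln(2L))$.
\end{proposition}

\begin{proof}
For each $\ell=1,\dots,L$, split $N$ into consecutive \emph{$\ell$-blocks} of $2^\ell$ bidders. An $\ell$-block is \emph{hit} if one of its members has valuation at least $2^\ell$. Let $S$ be the event that every block is hit, and let $F$ be $nL$ on $S$ and $0$ elsewhere.

Fix $t$ and put $s=|t|/n$. If $s\ge L/16$, then $F\le16|t|$. Suppose that $s<L/16$. Call an $\ell$-block \emph{heavy} if it has a member with $t_i\ge2^{\ell-1}$, and let $n_\ell$ be the number of heavy $\ell$-blocks. Then $\sum_\ell2^\ell n_\ell\le4|t|<nL/4$. So for some $\ell$, fewer than a quarter of the $\ell$-blocks are heavy. At least half of the $\ell$-blocks have total scale at most $2s\cdot2^\ell$, and hence at least $2^L/4$ of them have this property and are not heavy. Each such block is hit with probability at most $2s$. It is missed with probability at least $e^{-4s}\ge e^{-L/4}$, because $1-y\ge e^{-2y}$ for $0\le y\le1/2$. By independence,
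\[
\Pr[S]\le2s\,(1-e^{-L/4})^{2^L/4-1}\le2s/L
\]
for large $L$. Thus $\E[F(tX)]\le2|t|$ in this case.

For the lower bound, let $b=2\ln(2L)$ and draw $v$ from $bX$ conditioned on $S$. Fix a bidder $i$. Let $A_\ell$ be the event that no other member of her $\ell$-block has valuation at least $2^\ell$. Before conditioning, $\Pr[A_\ell]\le e^{-b/2}=1/(2L)$. Let $\tau$ be the maximum of $b$ and the numbers $2^\ell$ for which $A_\ell$ holds. Given $S$ and $v_{-i}$, the valuation $v_i$ is distributed as $\tau X_i$. Therefore an auction earns at most $\E[\tau\mid S]$ from bidder $i$, and $\Pr[v_i\ge2^\ell\mid S]\le\E[\tau\mid S]/2^\ell$.

The events $A_\ell$ and $S$ together force $v_i\ge2^\ell$. For fixed $v_i$, the event $S$ is increasing in $v_{-i}$ and $A_\ell$ is decreasing, so they are negatively correlated by Harris's inequality. Hence $\Pr[A_\ell\mid S]\le\Pr[v_i\ge2^\ell\mid S]/(2L)$, and
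\[
\E[\tau\mid S]\le b+\sum_{\ell=1}^L2^\ell\Pr[A_\ell\mid S]\le b+\frac12\,\E[\tau\mid S].
\]
Every truthful auction thus earns at most $2bn$ in expectation, while the benchmark always equals $nL$.
\end{proof}

\end{document}
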